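# A direct proof that compact Kähler–Ricci solitons with positive bisectional curvature are Fubini–Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sun and Tian proved, independently of Mori and Siu–Yau, that a compact Kähler–Ricci soliton with positive bisectional curvature is biholomorphic to $\mathbb{CP}^n$. We give an elementary proof that works with the given metric throughout. Positive curvature makes the Hessian of the soliton potential decrease along gradient lines. If the potential is not constant, this produces a holomorphic vector field that the soliton equation forbids. The proof uses no Ricci flow, no induction on dimension and no Kobayashi–Ochiai theorem.

## 1. Introduction

Let $(M,g)$ be a compact connected Kähler manifold of complex dimension $n\ge1$. It is a *Kähler–Ricci soliton* if there is a real function $f$ such that
$$
R_{i\bar j}+f_{i\bar j}=g_{i\bar j},\qquad X:=\nabla^{1,0}f=g^{i\bar j}f_{\bar j}\,\partial_i\ \text{ is holomorphic}. \tag{1}
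$$
With positive curvature the soliton constant is positive, as one sees by integrating the trace of the equation. We have scaled it to be $1$.

**Theorem 1.** *A compact Kähler–Ricci soliton with positive bisectional curvature is biholomorphic to $\mathbb{CP}^n$, and its metric is a multiple of the Fubini–Study metric.*

### Previous proofs

Mori [Mo] and Siu–Yau [SY] proved the Frankel conjecture, which gives the biholomorphism without the soliton equation. Mori used deformations of rational curves and reduction to positive characteristic. Siu and Yau used minimizing harmonic spheres and the Kobayashi–Ochiai theorem [KO]. A separate proof for solitons is of interest because the Kähler–Ricci flow reduces the Frankel conjecture to this case.

Chen, Sun and Tian [CST] gave such a proof, using Morse–Bott theory, $b_2(M)=1$, Grothendieck's splitting theorem and [KO]. To identify the critical manifolds of $f$ they need the Frankel conjecture in lower dimensions. They obtain it inductively from the Kähler–Ricci flow, using the Bando–Mok theorem, Perelman's estimates and the rigidity of $\mathbb{CP}^k$. Their Remark 3 reports another proof, by Mori's method. Their Remark 7 raises the possibility of a proof that avoids [KO].

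He and Sun [HS] avoided [KO] by deforming the soliton, through Sasaki–Ricci solitons, to a Sasaki–Einstein metric. This requires a deformation theory and a compactness theorem for such solitons. In discussing [CST], they note that the soliton is known to be Einstein only a posteriori, and that "a direct proof of this is still lacking".

### What is new

We give a direct proof. It needs only the curvature condition
$$
R(X,\bar X,v,\bar v)>0\quad\text{whenever } X_x\neq0 \text{ and } 0\ne v\in T^{1,0}_xM. \tag{P}
$$

**Theorem 2.** *If a compact soliton (1) satisfies* (P)*, then $f$ is constant.*

Theorem 2 follows at once from the next two propositions.

**Proposition A.** *Let $f$ be a nonconstant real function on a compact connected Kähler manifold. Suppose that $X=\nabla^{1,0}f$ is holomorphic and satisfies* (P)*. Then there are a number $a>0$ and a holomorphic vector field $Y\not\equiv0$ with $[X,Y]=-aY$.*

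**Proposition B.** *On a compact soliton (1), a holomorphic vector field $Y$ with $[X,Y]=-aY$ and $a>0$ vanishes identically.*

The new work is the construction in Proposition A (§§2–4). Proposition B is part of the Calabi-type decomposition of Tian and Zhu [TZ], and is a form of Futaki's eigenvalue estimate [Fu]. Theorem 1 follows from Theorem 2 and the classical Einstein case, due to Berger [Be] and Goldberg–Kobayashi [GK], which [CST] also use. We include short proofs of both known results (§§5–6).

Beyond Kähler calculus and basic facts about $\mathbb{CP}^k$, we use four textbook results.

* **Cartan's linearization.** A compact group of biholomorphisms fixing a point acts linearly in suitable holomorphic coordinates centered there.
* **Convergence of gradient lines.** Each gradient line of a Morse–Bott function on a compact manifold converges to a critical point at each end.
* **Radó's theorem** [Na]. A continuous function on an open subset of $\mathbb C^n$ that is holomorphic off its zero set is holomorphic.
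* **Complex space forms** [KN, Ch. IX]. A complete simply connected Kähler manifold of constant positive holomorphic sectional curvature is $\mathbb{CP}^n$ with a multiple of the Fubini–Study metric.

The study of $f$ through its critical sets and linear coordinates follows [Fr] and [CST]. Comparing the rotation speeds at the two ends of a gradient line, as in Lemma 1(ii), is the idea used by Chen, Lu and Tian [CLT] for $n=1$. The map $e$ in §3 is familiar from $\mathbb C^*$-actions with two fixed components; see for example [ORS].

## 2. The gradient flow

In §§2–4 we assume the hypotheses of Proposition A. The model is $\mathbb C^n\subset\mathbb{CP}^n$ with $X=\sum\lambda_jz_j\partial_j$ and $0\le\lambda_1\le\dots\le\lambda_n=a$. There $Y=\partial_n$, and $Y$ vanishes on the hyperplane at infinity.

Write $TM$ for $T^{1,0}M$, and let $\varphi_\tau$, $\tau\in\mathbb C$, be the flow of $X$. For real $t$, the maps $\varphi_t$ are the flow of $\nabla f=X+\bar X$. The maps $\varphi_{it}$ are the flow of the Killing field $J\nabla f=i(X-\bar X)$. A *trajectory* is a curve $t\mapsto\varphi_t(x)$, $t\in\mathbb R$, and a prime denotes the covariant derivative along it.

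Let $A=\nabla X$ be the Hessian of $f$, viewed as a Hermitian endomorphism of $TM$. Since $X$ is holomorphic, the Ricci identity gives $\langle(\nabla_{\bar X}A)v,v\rangle=-R(X,\bar X,v,\bar v)$. Since $\nabla_XA$ is the adjoint of $\nabla_{\bar X}A$, along every nonconstant trajectory we have
$$
\langle A'v,v\rangle=-2R(X,\bar X,v,\bar v)<0\qquad(v\ne0). \tag{2}
$$
This is the only use of (P). In particular, the largest eigenvalue $\Lambda$ of $A$ strictly decreases along nonconstant trajectories.

Let $p$ be a zero of $X$. Apply Cartan's linearization to the closure of $\{\varphi_{it}\}$ in the isometry group. This gives a coordinate ball centered at $p$, which we call a *linear chart*, in which
$$
X=\sum_j\lambda_jz_j\partial_j,\qquad \varphi_\tau(z)=(e^{\lambda_j\tau}z_j)_j. \tag{3}
$$
The $\lambda_j$ are the eigenvalues of $A_p$, and the second formula holds as long as the orbit stays in the ball. It follows that $f$ is Morse–Bott, so every trajectory converges at both ends.

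Put $a=\max_M\|A\|>0$, using the operator norm, and define
$$
F=\{x: a\text{ is an eigenvalue of }A_x\},\qquad F^*=\{x: -a\text{ is an eigenvalue of }A_x\}.
$$
Let $\psi=\varphi_{2\pi i/a}$. In a linear chart, $\psi$ multiplies $z_j$ by $e^{2\pi i\lambda_j/a}$. Since $|\lambda_j|\le a$,
$$
e^{2\pi i\lambda_j/a}=1\iff\lambda_j\in\{-a,0,a\}. \tag{4}
$$

**Lemma 1.**

(i) *On $F$ we have $X=0$ and $A\ge0$. On $F^*$ we have $X=0$ and $A\le0$.*

(ii) *If $\psi(x)=x$ and $X_x\neq0$, the trajectory of $x$ runs from a point of $F$ to a point of $F^*$. Both $F$ and $F^*$ are nonempty.*

*Proof.* (i) At $p\in F$ the function $\Lambda$ attains its maximum. By (2), no nonconstant trajectory can pass through $p$ or tend to $p$ as $t\to+\infty$. Hence $X_p=0$, and by (3) no $\lambda_j$ is negative. For $F^*$, replace $f$ by $-f$.

(ii) The map $\psi$ fixes the whole trajectory pointwise. In a linear chart at its backward limit $p$, the trajectory is $(c_je^{\lambda_jt})_j$ for $t\ll0$. Some $c_j$ is nonzero. Convergence to $p$ forces $\lambda_j>0$, and then (4) forces $\lambda_j=a$. So $p\in F$. In the same way, the forward limit lies in $F^*$.

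By the choice of $a$, one of $F$ and $F^*$ contains a point. In a linear chart there, a coordinate axis with $\lambda_j=\pm a$ contains a point $x$ as in (ii). So both sets are nonempty. ∎

Let $B$ be a linear chart centered at a point of $F$. By (i), all $\lambda_j$ lie in $[0,a]$. We have
$$
F\cap B=\{z: z_j=0\text{ whenever }\lambda_j>0\},
$$
and $A=\operatorname{diag}(\lambda_j)$ on this set. Thus $F$ is a compact complex submanifold, possibly disconnected. Over each component,
$$
N=\ker(A-a)\subset TM|_F
$$
is a holomorphic vector bundle, spanned in $B$ by the $\partial_j$ with $\lambda_j=a$.

Let $U$ be the set of points whose backward limit lies in $F$, and define
$$
r:U\to F,\qquad r(x)=\lim_{t\to-\infty}\varphi_t(x).
$$
Then $r\circ\varphi_\tau=r$ for all $\tau\in\mathbb C$. Each chart $B$ as above lies in $U$, and on it $r$ is the linear projection onto $F\cap B$. Hence $U$ is open and $r$ is a holomorphic submersion.

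## 3. A section of $N$

**Lemma 2.** *The bundle $N$ has a holomorphic section $s\not\equiv0$.*

*Proof.* Take a linear chart $(w_j)$ at a point of $F^*$. Let $E$ be the span of the coordinate axes with $\lambda_j=-a$, and let $D$ be the part of $E\setminus\{0\}$ inside the chart. For $\operatorname{Re}\tau\ge0$, the map $\varphi_\tau$ acts on $D$ as multiplication by $e^{-a\tau}$. So $\psi$ fixes $D$ pointwise, and $D\subset U$ by Lemma 1(ii). Since $r\circ\varphi_\tau=r$, the map $r|_D$ descends to a holomorphic map
$$
e:\mathbb P(E)\cong\mathbb{CP}^k\longrightarrow F_0,
$$
where $F_0$ is a component of $F$.

It suffices to find $s$ on $F_0$ and set $s=0$ on any other components. If $F_0$ is a point, any nonzero vector of $N$ will do. So assume $\dim F_0>0$.

*Step 1: $e$ is a submersion.* Otherwise there are $x\in D$ and a nonzero $\alpha\in T^*_{r(x)}F_0$ that vanishes on $dr(T_xD)$. Consider the nonzero covectors
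$$
\xi(t)=\alpha\circ dr_{\varphi_t(x)}\in T^*_{\varphi_t(x)}M .
$$
They are bounded as $t\to-\infty$, because $r$ is smooth near $r(x)$. They also satisfy $\xi(t)\circ d\varphi_t=\xi(0)$.

Write $\xi(0)=\sum c_j\,dw_j$. This covector vanishes on $E$. It is $\psi$-invariant, since $r\circ\psi=r$ and $\psi(x)=x$. By (4) and Lemma 1(i), $c_j=0$ unless $\lambda_j=0$. Hence $\xi(t)=\sum c_j\,dw_j$ for all $t\ge0$, and $|\xi|^2$ is bounded on $\mathbb R$.

On the other hand, $(d\varphi_t v)'=A\,d\varphi_tv$ for every $v\in T_xM$. So the vector $\eta$ metrically dual to $\xi$ satisfies $\eta'=-A\eta$. By (2),
$$
(|\eta|^2)''=4|A\eta|^2-2\langle A'\eta,\eta\rangle>0 .
$$
A strictly convex function on $\mathbb R$ cannot be bounded, so we have a contradiction.

*Step 2: $e$ is biholomorphic.* Let $\omega$ be the Kähler form. The closed form $e^*\omega$ on $\mathbb{CP}^k$ is semipositive and nonzero, so its class is a positive multiple of the hyperplane class. Thus $\int(e^*\omega)^k>0$, and $\dim F_0\ge k$. The submersion $e$ is therefore a local biholomorphism of compact manifolds, and so it is the universal covering of $F_0$. Every automorphism of $\mathbb{CP}^k$ is linear and so has a fixed point. Hence the deck group is trivial.

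*Step 3: the section.* For $x\in D$, put
$$
\nu(x)=\lim_{t\to-\infty}e^{-at}X(\varphi_t(x)).
$$
To compute this near $x_0\in D$, choose $T$ so that $\varphi_{-T}(x_0)$ lies in a linear chart $(z_j)$ at $r(x_0)$. The point $\varphi_{-T}(x)$ is fixed by $\psi$, so its coordinates with $0<\lambda_j<a$ vanish. By (3),
$$
\nu(x)=ae^{aT}\sum_{\lambda_j=a}z_j(\varphi_{-T}(x))\,\partial_j\ \in\ N_{r(x)}\setminus\{0\}.
$$
Thus $\nu$ is holomorphic and $\nu(\varphi_\tau(x))=e^{a\tau}\nu(x)$ for $\operatorname{Re}\tau\ge0$. In other words, $\nu(cx)=c^{-1}\nu(x)$ for $0<|c|\le1$.

Let $\ell$ be a nonzero linear form on $E$. Then $\ell(x)\nu(x)$ depends only on $[x]\in\mathbb P(E)$. By Step 2, the formula $s(e[x])=\ell(x)\nu(x)$ defines the required section. ∎

## 4. Extending the section

Together with Lemma 2, the next lemma proves Proposition A.

**Lemma 3.** *Every holomorphic section $s$ of $N$ extends to a holomorphic vector field $Y$ on $M$ with $[X,Y]=-aY$.*

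*Proof.* For holomorphic $Y$ we have $[\bar X,Y]=0$. So the equation $[X,Y]=-aY$ is equivalent to each of
$$
Y'=(A-a)Y,\qquad\quad Y(\varphi_t(x))=e^{-at}\,d\varphi_t\,Y(x). \tag{5}
$$
Every solution satisfies
$$
(|Y|^2)'\le2(\Lambda-a)|Y|^2\le0. \tag{6}
$$

*Extension to $U$.* In a linear chart $B$ centered on $F$, write $s=\sum_{\lambda_j=a}s_j\partial_j$, and put
$$
Y_B=\sum_{\lambda_j=a}(s_j\circ r)\,\partial_j .
$$
By (3), $[X,Y_B]=-aY_B$. Since $B$ is invariant under the backward flow, the second formula in (5) extends $Y_B$ to a holomorphic solution on $\bigcup_{t\ge0}\varphi_t(B)=r^{-1}(F\cap B)$.

The difference $Z$ of two such solutions vanishes on $F$. By (6), $|Z(x)|\le|Z(r(x))|=0$ wherever both are defined. So the $Y_B$ glue to a holomorphic solution $Y$ on $U$. By (6) again, $|Y|\le\max_F|s|$.

*Extension to $M$.* Set $Y=0$ on $M\setminus U$. This set is compact, invariant under the flow and disjoint from $F$. So $\Lambda<a-\varepsilon$ on it, for some $\varepsilon>0$.

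Fix $x_0\in M\setminus U$ and $T>0$. If $x\in U$ is close enough to $x_0$, then $\Lambda(\varphi_{-t}(x))<a-\varepsilon$ for $0\le t\le T$. By (6),
$$
|Y(x)|\le e^{-\varepsilon T}\,|Y(\varphi_{-T}(x))|\le e^{-\varepsilon T}\max_F|s| .
$$
As $T$ is arbitrary, $Y$ is continuous on $M$. Radó's theorem, applied to its components in local coordinates, shows that $Y$ is holomorphic. The identity $[X,Y]=-aY$ holds on the nonempty open set $U$, and hence on $M$. ∎

## 5. Proof of Proposition B

For a smooth $(1,0)$ vector field $Z$, let $\operatorname{div}Z=(\nabla_i-f_i)Z^i$. This is the divergence for the measure $d\mu=e^{-f}dV$. The Ricci identity and (1) give
$$
\nabla_{\bar k}\operatorname{div}Z=(\nabla_i-f_i)\nabla_{\bar k}Z^i-g_{i\bar k}Z^i. \tag{7}
$$
Put $u=-\operatorname{div}Y$. Since $Y$ is holomorphic, (7) says that $Y=\nabla^{1,0}u$. With $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, it follows that
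$$
-\Delta u+\bar Xu=u .
$$
The flow of $i(X-\bar X)$ preserves $g$, $J$ and $f$, so it commutes with $\operatorname{div}$. Hence
$$
(X-\bar X)u=-\operatorname{div}[X-\bar X,Y]=-au .
$$
Adding the last two equations gives $-\Delta u+Xu=(1-a)u$. By conjugation, the field $Z=\nabla^{1,0}\bar u$ satisfies $-\operatorname{div}Z=(1-a)\bar u$. For this $Z$, equation (7) becomes
$$
(\nabla_i-f_i)\nabla_{\bar k}Z^i=a\,g_{i\bar k}Z^i .
$$
Multiply by $\overline{Z^k}$ and integrate by parts. In a unitary frame, $\nabla_{\bar k}Z^i=\nabla_{\bar k}\nabla_{\bar i}\bar u$ is symmetric in $i$ and $k$, so
$$
a\int_M|Z|^2\,d\mu=-\int_M\sum_{i,k}|\nabla_{\bar k}Z^i|^2\,d\mu\le0 .
$$
Thus $Z=0$. Then $\bar u$ is holomorphic, hence constant, and $Y=\nabla^{1,0}u=0$. ∎

This completes the proof of Theorem 2.

## 6. Proof of Theorem 1

Positive bisectional curvature implies (P). By Theorem 2, $R_{i\bar j}=g_{i\bar j}$. The rest is the argument of [Be] and [GK].

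Let the unit vector $e_1$ maximize $R(v,\bar v,v,\bar v)$ over the unit tangent bundle, with maximum $H$. Complete it to a unitary frame that diagonalizes the Hermitian form $R(e_1,\bar e_1,\cdot,\bar\cdot)$ on $e_1^\perp$. For $p>1$ put $b_p=R_{1\bar1p\bar p}>0$. The Einstein equation gives
$$
1=H+\sum_{p>1}b_p .
$$
Expand $R(v,\bar v,v,\bar v)\le H|v|^4$ at $v=e_1+\zeta e_p$ for small $\zeta\in\mathbb C$. The linear terms give $R_{1\bar11\bar p}=0$. The quadratic terms, averaged over $\arg\zeta$, give $2b_p\le H$.

On tensors let $\Delta=\frac12\sum_p(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$. When $R_{i\bar j}=g_{i\bar j}$, the second Bianchi identity and the Ricci identity give
$$
(\Delta R)_{1\bar11\bar1}=R_{1\bar11\bar1}+\sum_{p,q}|R_{1\bar p1\bar q}|^2-2\sum_{p,q}|R_{1\bar1p\bar q}|^2 .
$$
The left side is nonpositive at the maximum, as one sees by parallel transport of $e_1$ along geodesics. Therefore
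$$
0\ \ge\ H-H^2-2\sum_{p>1}b_p^2\ =\ \sum_{p>1}b_p(H-2b_p)\ \ge\ 0 .
$$
So every $b_p$ equals $H/2$, and $H=2/(n+1)$.

At every point of $M$, the average of $R(v,\bar v,v,\bar v)$ over the unit sphere is
$$
\frac{2}{n(n+1)}\sum_iR_{i\bar i}=\frac2{n+1}.
$$
This equals the maximum $H$, so the holomorphic sectional curvature is constant. The universal cover of $M$ is therefore $\mathbb{CP}^n$ with a multiple of the Fubini–Study metric. Every automorphism of $\mathbb{CP}^n$ has a fixed point, so the covering is trivial. ∎

**Remark.** Weighted projective spaces carry non-Einstein orbifold solitons with positive bisectional curvature [HS]. So any proof of Theorem 1 must use that $M$ is smooth. Ours does so through the linear charts. In an orbifold chart, a fixed point of $\psi$ need only be fixed up to the local group, and Lemma 1(ii) can fail.
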